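\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\ubar}{{\overline{u}}}
\newcommand{\EK}{\mathbf{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[NLS coefficients and uniform DSW structure]{NLS coefficients and the
uniform description of weak dispersive shock wave structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Congy, El, Hoefer and Shearer used the nonlinear Schr\"odinger (NLS)
equation to describe a dispersive shock wave (DSW) near its harmonic edge,
and asked for a universal description valid across the whole wave. We
give one for DSWs of small jump $\eps$. We prove that the dispersionless
flux, the linear dispersion relation and the NLS coefficients, taken at one
real and one imaginary wavenumber, determine the entire modulation, soliton
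edge included. The relative error is $O(\eps^6)$ for variational equations
and $O(\eps^4)$ otherwise. In the variational case the linear dispersion
relation already gives $O(\eps^3)$, each further Stokes coefficient gains
three more orders, and these exponents are sharp. The approximating system
is explicit in terms of hypergeometric functions. Existence and
uniqueness of the exact modulation solution are proved along the way.
The theory applies to the conduit equation, the Serre equations and the
full Euler equations for water waves.
\end{abstract}

\maketitle

\section{Introduction}

When a flow steepens in a dispersive medium with little dissipation, the
shock that would otherwise form is replaced by an expanding train of
oscillations, a dispersive shock wave (DSW). Undular bores are the
classical example, and many others occur in optics, superfluids and
geophysics \cite{EH}. The train has a solitary wave at one end and waves of
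vanishing amplitude at the other. By its structure we mean the variation of
the wavenumber, mean and amplitude between these soliton and harmonic
edges.

In Whitham modulation theory \cite{W}, a DSW is a self-similar solution of
the averaged conservation laws. Gurevich and Pitaevskii (GP) \cite{GP} found
this solution for the Korteweg--de Vries (KdV) equation by means of Riemann
invariants, which most non-integrable equations lack. El's fitting method
\cite{El} (see also \cite{Kam,CEGHS}) predicts the two edges from the linear
dispersion relation and its continuation to imaginary wavenumber. It assumes
that a solution connecting the edges exists, and it does not describe the
interior.

Congy, El, Hoefer and Shearer \cite{CEHS} entered the interior from the
harmonic edge. They showed that the modulation there is a vacuum rarefaction
wave of the dispersionless NLS equation, and used a higher order NLS (HNLS)
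equation to reach second order in the distance from the edge. Their
description is universal, in that the equation enters through a few
coefficients. It is also local. For KdV, by scale invariance, its relative
error at a given fraction of the DSW's width stays the same however weak the
jump, and it misses the logarithmic behavior at the soliton edge. They closed
by asking for a universal description that is uniformly valid.

The closest other results that we know are the following. Marchant and Smyth
\cite{MS} formally found the first correction to the GP solution for the
higher order KdV equation. They used a near-identity map to KdV, and such
maps to integrable equations are in general obstructed at the next order
\cite{HK}. Benzoni-Gavage, Mietka and Rodrigues \cite{BMR} rigorously
determined the characteristic fields near both edges for local Hamiltonian
equations of Korteweg type, leaving their connection open. Recent work
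still combines weakly nonlinear modulation with edge fitting and does not
construct the interior \cite{ODP}.

In this paper we show that the NLS coefficients control the whole of a weak
DSW. Each periodic wave shares its speed and flux constants with two uniform
states, a center and a saddle. The Stokes expansion describes the waves near
the center. The same expansion at imaginary wavenumber gives the logarithmic
part of the wavelength near the saddle. Interpolating between the two by
fixed hypergeometric functions produces a series in the entropy jump between
the states, which is cubic in the shock strength $\eps$. Each Stokes
coefficient therefore gains three orders. Our main result,
Theorem~\ref{thm:main}, is that the DSW inherits this accuracy uniformly up to
both edges. For a variational equation the NLS coefficients give relative
error $O(\eps^6)$, against $O(\eps)$ for the GP solution and formally
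$O(\eps^2)$ for \cite{MS}.

The expansion adapts the method of coalescing saddle points of Chester,
Friedman and Ursell \cite{CFU} and Bleistein \cite{Bl}. Labeling waves by their
flux constants goes back to Benjamin and Lighthill \cite{BL}, and the use of
imaginary wavenumbers for DSWs is due to El \cite{El}. Like \cite{CEHS}, we work
within modulation theory. Unlike the local expansion of \cite{CEHS}, our
result requires a small jump.

Section~\ref{sec:mod} states the assumptions and the modulation equations.
Section~\ref{sec:unif} derives the uniform expansion, and
Section~\ref{sec:dsw} applies it to the DSW. Section~\ref{sec:ex} proves
sharpness and treats the examples, and Section~\ref{sec:end} discusses what
remains open. Technical derivations are in the Appendices.

\section{Dispersive shock waves: modulation theory}\label{sec:mod}

\subsection{Conservation laws and traveling waves}

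We consider a local or nonlocal system with $N+1$ conservation laws
\begin{equation}\label{laws}
U_t+F_x=0,\qquad H_t+G_x=0,\qquad U\in\mathbb R^N,\quad H\in\mathbb R .
\end{equation}
On the uniform state $U=u$ we write $F=f(u)$, $H=\eta(u)$, $G=g(u)$. A wave
traveling at speed $c$ has constant fluxes
\[
\lambda=F-cU,\qquad E=G-cH ,
\]
and we put $p=(c,\lambda)$. Throughout, ``smooth'' means having as many
derivatives as we wish, on a neighborhood that may depend on their number.
We fix the state $u_+$ ahead of the DSW and assume the following near it.

\smallskip
\noindent(H1) \emph{Long waves.} The functions $f,\eta,g$ are smooth and
$g'=\eta'f'$. The matrix $f'(u)$ has a simple real eigenvalue $c_0(u)$, whose
eigenvector $r$ at $u_+$ satisfies $r\cdot\nabla c_0=1$ and $\eta''(r,r)>0$.
The corresponding dispersion relation is odd and analytic in $k$, with
$\omega_0(k,u)=c_0(u)k+\zeta(u)k^3+\cdots$ and $\zeta<0$.

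\smallskip
The two signs can be arranged by $H\to-H$ and $x\to-x$. We write
$c_g=\partial_k\omega_0$, and let $k^2=K(u,c)$ be the small root, of either
sign, of $\omega_0(k,u)/k=c$.

\smallskip
\noindent(H2) \emph{Reduction.} The traveling waves close to $u_+$ with speed
close to $c_0(u_+)$ correspond to the small bounded solutions of
\[
w''=\mathcal N(w,w';p),
\]
where $\mathcal N$ is smooth and even in $w'$. The quantities $U,H,E$ are smooth
functions of $(w,w';p)$, and $E$ is a first integral. The equilibria are the
uniform states with $f(u)-cu=\lambda$. They lie at $w=w_0(u,c)$, where $w_0$ is
smooth and $r\cdot\nabla_u w_0\ne0$, and there $\mathcal N_w=-K(u,c)$.

\smallskip
For nonlocal problems, (H2) is what a center manifold reduction provides.

For a periodic wave of wavelength $L=2\pi/k$, define the \emph{period vector}
$R$ and the parameter vector $\Lambda$ by
\[
R=(L,R_U,R_H)=\int_0^L(1,U,H)\,dx,\qquad \Lambda=(c,-\lambda,-E).
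\]
The mean is $\ubar=R_U/L$. Relative to a uniform state $u$ with the same $p$,
put
\[
e=E-g(u)+c\eta(u),\qquad M=R_U-Lu,\qquad J=R_H-L\eta(u)-\eta'(u)M .
\]
We regard $L,M,J$ as functions of $(c,u,e)$. If $K(u,c)>0$, then $e\to0$ is
the harmonic limit.

\smallskip
\noindent(H3) \emph{Group velocity.} In the harmonic limit, $L_c+J_e=0$.

\smallskip
To interpret (H3), write
$e=[\overline G-g(u)-\eta'(u)(\overline F-f(u))]-cJ/L$, where bars denote means.
The bracket is the mean flux of the relative entropy and $J/L$ is its mean
density. If their ratio tends to $c_E$, then $J_e=L/(c_E-c)$. Since
$L_c=L/(c-c_g)$, (H3) says that $c_E=c_g$.

We call the system \emph{variational} if $\eta=\frac12u\cdot Bu$ with $B$
symmetric and invertible, and there is an action $W$ with
\begin{equation}\label{action}
dW=-L\,dE+BR_U\cdot d\lambda+R_H\,dc .
\end{equation}
Equivalently, $dW=-L\,de+BM\cdot(f'-c)\,du+J\,dc$. Hence (H3) is then
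automatic, and we may take $W=0$ in the harmonic limit.

\subsection{Modulation equations and the Riemann problem}

Averaging \eqref{laws} and adding $k_t+(ck)_x=0$ gives the Whitham system
\begin{equation}\label{whitham}
R_t+cR_x=L\Lambda_x
\end{equation}
(cf.\ \cite{W,BMR}). A solution depending on $V=x/t$ satisfies
\begin{equation}\label{eig}
dR=\nu\,d\Lambda,\qquad V=c-L/\nu .
\end{equation}
The first component of \eqref{eig} is $dL=\nu\,dc$, so that
\begin{equation}\label{gnl}
dV=L\nu^{-2}d\nu .
\end{equation}
In the variables $(c,u,e)$, using $g'=\eta'f'$, the eigenvalue problem becomes
\begin{equation}\label{edge}
\begin{split}
dL&=\nu\,dc,\\
dM+L\,du&=-\nu\,(f'-c)\,du,\\
dJ+\eta''(M,du)&=-\nu\,de .
\end{split}
\end{equation}

As in \cite{CEHS}, a DSW is a 2-wave. For general $N$ this is the field whose
velocity is nearest to $c$ from below, so $\nu$ is the largest positive
eigenvalue of $\partial R/\partial\Lambda$. We thus define a \emph{DSW} to be a
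$C^1$ solution of \eqref{eig} in this field on $s_-<V<s_+$, which tends to a
harmonic wave on a state $u_-$ at $s_-$ and to a solitary wave on $u_+$ at
$s_+$. Its \emph{jump} is
\[
\eps=c_0(u_-)-c_0(u_+).
\]
It is \emph{weak} if its soliton's speed exceeds $c_0(u_+)$ by less than a
small constant depending on the system.

\section{Uniform expansion of the periodic waves}\label{sec:unif}

\subsection{Conjugate states}

By a change of frame, affine combinations of \eqref{laws} and a common
stretching of $x$ and $t$, we may assume that $u_+=0$, that
$c_0,f,\eta,\eta',g$ vanish there, and that $\eta''(r,r)=1$ and $\zeta=-1$ there.
These changes respect \eqref{action}--\eqref{edge}. Split $u=u_1r+u_\perp$ with
$u_1=\eta''(0)(r,u)$, and likewise $\lambda$. Give weight $1$ to $w,q,c,u_1$,
weight $2$ to $\lambda,u_\perp$, and weight $3$ to $w'^2,E,P$, where $q$ and $P$
are defined next. We write $O_j$ for a smooth function whose Taylor series has
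no term of weight below $j$.

\begin{lemma}\label{lem:nf}
There is a smooth change of variable $q=q(w;p)$ such that the small periodic
waves oscillate between the two larger roots of
\[
P=E_0-E+\tfrac16(3s^2q-q^3),\qquad\text{and}\qquad
R=\oint\varrho(q,P;p)\,\frac{dq}{\sqrt{2P}} .
\]
Here $s^2=c^2+2\lambda_1+O_3$ and $E_0=c\lambda_1+\frac13c^3+O_4$ are smooth
functions of $p$, and
\[
\varrho=\bigl(1+O_1,\ (q+c)r+O_2,\ \tfrac12(q+c)^2+O_3\bigr).
\]
If $q_u$ is the value of $q$ at a uniform state $u$, then $K/q_u$ is a smooth
positive function of $(u,c)$.
\end{lemma}

The proof is in Appendix~\ref{app:nf}. For $s>0$ there are two uniform
states, a center $u^h$ at $q=s$ and a saddle $u^s$ at $q=-s$. They satisfy the
Rankine--Hugoniot relation $f(u^h)-cu^h=f(u^s)-cu^s=\lambda$. With
$E^{h,s}=g(u^{h,s})-c\eta(u^{h,s})$, define
\begin{equation}\label{data}
k_h^2=K(u^h,c),\quad \kappa^2=-K(u^s,c),\quad D=E^h-E^s,\quad z=\frac{E^h-E}{D}.
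\end{equation}
These quantities involve only $f$, $\eta$ and $\omega_0$. The periodic waves fill
$0<z<1$, with the harmonic limit at $z=0$ and the soliton at $z=1$. We have
$D=\frac23s^3$ and, for $q=s\xi$,
\begin{equation}\label{P}
P=D\bigl[z-\tfrac14(\xi-1)^2(\xi+2)\bigr].
\end{equation}

\subsection{The expansion}

Define the universal functions
\[
\Phi_j^\pm(z)=\frac{z^j}{2\,j!}\Bigl[{}_2F_1\bigl(\tfrac16,\tfrac56;j+1;z\bigr)
\pm{}_2F_1\bigl(-\tfrac16,\tfrac76;j+1;z\bigr)\Bigr].
\]
They satisfy $\Phi_{j+1}^\pm=\int_0^z\Phi_j^\pm$, with
$\Phi_0^+=1-z/36+\cdots$ and $\Phi_0^-=z/6+\cdots$. The connection formula
\cite[(15.8.10)]{DLMF} and repeated integration give, near $z=1$,
\begin{equation}\label{conn}
\Phi_j^\pm(z)=-\frac{(-1)^j}{2\pi}\,\Phi_j^\mp(1-z)\log(1-z)+\text{analytic}.
\end{equation}

\begin{proposition}\label{prop:exp}
There are vector functions $\rho_j(u,c)$, with $\rho_0=(1,u,\eta(u))$ and with
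$K^{3j}\rho_j$ smooth across $K=0$, such that for every $n\ge1$
\begin{align}
R&=\frac{2\pi}{k_h}\sum_{j<n}e^j\rho_j(u^h,c)+O(e^n), && z\to0,\label{harm}\\
R&=-\frac1\kappa\Bigl[\sum_{j<n}e^j\rho_j(u^s,c)+O(e^n)\Bigr]\log(1-z)
+\text{\rm smooth}, && z\to1,\label{sol}
\end{align}
where $e=-Dz$ and $e=D(1-z)$, respectively. Exactly one combination
\begin{equation}\label{Rn}
R^{(n)}=\sum_{j<n}\bigl[\alpha_j^+(p)\Phi_j^+(z)+\alpha_j^-(p)\Phi_j^-(z)\bigr]
\end{equation}
has the same two expansions, and for a smooth $\varrho_n$
\begin{equation}\label{rem}
R-R^{(n)}=\oint\varrho_n(q,P;p)\,P^{n-1/2}\,dq .
\end{equation}
\end{proposition}

\begin{proof}
Dividing a smooth function by $P$ and then by $P_q=\frac12(s^2-q^2)$ puts it in
the form $A(p)+C(p)q+Q(q;p)P_q+P\tilde\varrho$. Moreover
\[
\oint QP_q\,P^{j-1/2}dq=-\frac1{j+1/2}\oint Q_q\,P^{j+1/2}dq .
\]
After $n$ such steps, $R$ is a sum of the terms $\oint(A_j+C_jq)P^{j-1/2}dq$,
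$j<n$, and a remainder of the form \eqref{rem}. These terms are evaluated in
Appendix~\ref{app:int}. With numerical factors absorbed into $A_j$ and $C_j$,
their sum is
\[
R^{(n)}=s^{-1/2}\sum_{j<n}D^j\bigl[(A_j+sC_j)\Phi_j^+(z)+(A_j-sC_j)\Phi_j^-(z)\bigr].
\]
For either uniform state $u$, put $y=-3e/(2q_u^3)$ and
\[
\mathcal S(u,c,e)=\sum_{j<n}\bigl(\tfrac23q_u^3\bigr)^j
\bigl[(A_j+q_uC_j)\Phi_j^+(y)+(A_j-q_uC_j)\Phi_j^-(y)\bigr].
\]
At the center, $y=z$ and $R^{(n)}=s^{-1/2}\mathcal S$. At the saddle, $y=1-z$,
and by \eqref{conn} the coefficient of $\log(1-z)$ in $R^{(n)}$ is
$-s^{-1/2}\mathcal S/2\pi$. The remainder contributes $O(e^n)$ to each
(Appendix~\ref{app:int}).

The coefficient of $e^j$ in $\mathcal S$ is $q_u^{-3j}$ times a smooth function
of $(u,c)$, and $s^{-1/2}=|K|^{-1/2}(K/q_u)^{1/2}$. This proves \eqref{harm} and
\eqref{sol} with the same functions $\rho_j$. The value of $\rho_0$ comes from
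the linearization at the equilibrium. Finally, the $j$th coefficients of the
two expansions determine $\alpha_j^+$ and $\alpha_j^-$ from those of lower
index, which gives uniqueness.
\end{proof}

We call \eqref{whitham}, with $R$ replaced by $R^{(n)}$, the \emph{universal
system of order $n$}. In the variational case we keep only the first component
$L^{(n)}$ of \eqref{Rn}, set
\begin{equation}\label{Wn}
W^{(n)}=D\int_0^zL^{(n)}\,dz ,
\end{equation}
and define the other components of $R^{(n)}$ by \eqref{action}. The first order
needs linear data alone:
\begin{equation}\label{W1}
W^{(1)}=2\pi D\left[\frac{\Phi_1^+(z)}{k_h}+\frac{\Phi_1^-(z)}{\kappa}\right].
\end{equation}
At second order, matching coefficients in \eqref{Rn} gives
\begin{equation}\label{R2}
R^{(2)}=X_0\Phi_0^++Y_0\Phi_0^-
+\Bigl(X_1+\frac{X_0}{36}-\frac{Y_0}6\Bigr)\Phi_1^+
-\Bigl(Y_1+\frac{Y_0}{36}-\frac{X_0}6\Bigr)\Phi_1^-,
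\end{equation}
where $X_j=2\pi k_h^{-1}(-D)^j\rho_j(u^h,c)$ and
$Y_j=2\pi\kappa^{-1}D^j\rho_j(u^s,c)$.

\subsection{The role of the NLS coefficients}

A Stokes wave with complex amplitude $A$ satisfies, up to $O(|A|^4)$,
\[
\omega=\omega_0(k,\ubar)+\omega_2|A|^2,\qquad
\overline F=f(\ubar)+f_2|A|^2,\qquad
\overline H=\eta(\ubar)+\eta_2|A|^2 .
\]
A wave packet carries the mean flow $b_1|A|^2$ and, in the moving frame, obeys
$iA_t+\frac12\partial_{kk}\omega_0\,A_{xx}+\gamma|A|^2A=0$. Here, in the notation
of \cite{CEHS},
\[
b_1=(c_g-f')^{-1}f_2,\qquad \gamma=-\omega_2-\partial_u\omega_0\cdot b_1 .
\]
Now hold $p$ fixed and let $A$ grow from zero. The constancy of
$\lambda=\overline F-c\ubar$ gives $\ubar-u=\mu|A|^2$, and that of $c=\omega/k$
gives $\delta L/L=\Gamma|A|^2$, where
\begin{equation}\label{Gamma}
\mu=(c-f')^{-1}(c_g-f')\,b_1,\qquad
\Gamma=\frac{\gamma}{k(c-c_g)}+\frac{\partial_u\omega_0}{k}\cdot(c-f')^{-1}b_1 .
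\end{equation}
By (H3), $e=(c_g-c)\eta_2|A|^2$ to leading order. Therefore
\begin{equation}\label{rho1}
\rho_1=\frac{\Gamma\rho_0+(0,\ \mu,\ \eta'\mu+\eta_2)}{(c_g-c)\,\eta_2}.
\end{equation}
The factor $\eta_2$ only fixes the normalization of $A$.

If $\rho_j$ is given by a formula meromorphic at $k=0$, as in our examples, we
may evaluate $\rho_j(u^s,c)$ by putting $k=i\kappa$. Indeed $K^{3j}\rho_j$ is
smooth, so any error in doing so vanishes to arbitrarily high order at $K=0$.
Equations \eqref{data} and \eqref{R2}--\eqref{rho1} then give the second order
system explicitly.

\section{DSW structure from the harmonic edge to the soliton edge}\label{sec:dsw}

We label the points of a DSW by the elliptic parameter $m\in[0,1]$ of the
cubic $P$, which is related to $z$ by
\[
1-2z=\frac{(1+m)(2-m)(1-2m)}{2(1-m+m^2)^{3/2}} .
\]
Both $z/m^2$ and $(1-z)/(1-m)^2$ are smooth and positive on $[0,1]$.

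\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H3)}. For a variational system let $n\ge1$ and $\ell=3n$.
Otherwise let $n\ge2$ and $\ell=3n-2$. For all sufficiently small $\eps>0$ the
following hold.
\begin{enumerate}
\item[(i)] The Whitham system and the universal system of order $n$ each have
exactly one weak DSW with right state $u_+$ and jump $\eps$. Along each, $x/t=V(m)$
is strictly increasing on $[0,1]$.
\item[(ii)] Uniformly for $0\le m<1$, the two DSWs satisfy
\begin{equation}\label{est}
\frac{|V-V^{(n)}|+|c-c^{(n)}|+|\ubar-\ubar^{(n)}|}{\eps}
+\Bigl|\frac{k}{k^{(n)}}-1\Bigr|=O(\eps^\ell).
\end{equation}
\item[(iii)] Let $\kappa$ and $M_+$ be the decay rate and the excess mass of the
leading soliton. There is a constant $C=\frac{16}3\eps+O(\eps^2)$ such that, near
the soliton edge,
\[
s_+-\frac xt\sim C\Bigl(1+\frac{\pi\kappa}k\Bigr)\mathrm e^{-\pi\kappa/k},\quad
s_+-c\sim C\,\mathrm e^{-\pi\kappa/k},\quad
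\ubar-u_+\sim\frac{kM_+}{2\pi},
\]
each with relative error $O((s_+-x/t)/\eps)$.
\end{enumerate}
\end{theorem}

The DSW has width and amplitude of order $\eps$, so \eqref{est} bounds relative
errors. For $n=2$ it gives $O(\eps^6)$ or $O(\eps^4)$ from NLS data. Logarithmic
laws like (iii) are known for particular equations \cite{GP,EGS}.

The difficulty in the proof is that the 2-field merges with another field at
each edge, so ordinary perturbation theory fails there. We resolve both
degeneracies for a whole linear class of period vectors, which lets us deform
the exact system into the universal one. For equations of Korteweg type, the
way the eigenvalues split at the edges was found in \cite{BMR}.

\subsection{Scaling}

Scale each variable of weight $j$ by $\eps^j$, scale $L,R_U,R_H$ by
$\eps^{-1/2},\eps^{1/2},\eps^{3/2}$, and scale $\nu$ by $\eps^{-3/2}$. We keep the
same symbols. Equations \eqref{action}--\eqref{gnl} are unchanged. In
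\eqref{edge}, $du$ on the left becomes $\operatorname{diag}(1,\eps,\dots,\eps)\,du$.
The matrix $f'-c$ becomes the scaled $\partial\lambda/\partial u$, which is smooth
in $\eps$ and is invertible at $\eps=0$ when $s>0$.

Call a family $R(p,z;\eps,\theta)$ \emph{admissible} if
\begin{enumerate}
\item[(a)] it is smooth for $0\le z<1$, and near $z=1$ it has the form
$R^0+R^1\log(1-z)$ with $R^0,R^1$ smooth in all arguments;
\item[(b)] $R|_{z=0}$ and $R^1|_{z=1}$ are multiples of the scaled vectors
$\rho_0(u^h)$ and $\rho_0(u^s)$;
\item[(c)] it satisfies (H3).
\end{enumerate}
These conditions are linear in $R$. By Lemma~\ref{lem:nf} and
Appendix~\ref{app:int}, the exact period vector is admissible. At $\eps=0$ it is
that of $u_t+uu_x+u_{xxx}=0$, extended by zero in the $u_\perp$ components and
independent of $\lambda_\perp$.

We claim that
\begin{equation}\label{Z}
R-R^{(n)}=\eps^\ell Z\quad\text{with $Z$ admissible.}
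\end{equation}
In the general case, the three scaled components of \eqref{rem} carry the factors
$\eps^{3n},\eps^{3n-1},\eps^{3n-2}$. The remaining integrals are $O(z^2)$ at $z=0$,
and their logarithmic coefficients vanish at $z=1$, so (a)--(c) hold. In the
variational case, integrating the first component of \eqref{rem} in $E$ gives, after
scaling,
\[
W-W^{(n)}=\eps^{3n}\oint\tilde\varrho\,P^{n+1/2}\,dq
\]
with $\tilde\varrho$ smooth. The first derivatives of this integral have the form
\eqref{rem}, which gives (a) and (b). Condition (c) holds for every vector derived
from an action by \eqref{action}.

Errors of arbitrarily high order in $\rho_j(u^s,c)$, $j\ge1$, preserve (a)--(c) and
can be absorbed into $Z$. From now on we study the admissible family $R-\theta Z$.
It is the exact system at $\theta=0$ and the universal one at $\theta=\eps^\ell$.

\subsection{The interior}

At $\eps=\theta=0$ the KdV block has Riemann invariants $r_1\le r_2\le r_3$
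\cite{W}, with
\[
c=\frac{r_1+r_2+r_3}3,\qquad m=\frac{r_2-r_1}{r_3-r_1},\qquad
L=\frac{2\sqrt6\,\EK(m)}{\sqrt{r_3-r_1}},
\]
where $\EK$ is the complete elliptic integral of the first kind. By \eqref{eig} its
eigenvalues are $\nu_i=3\,\partial L/\partial r_i$. The other $N-1$ eigenvalues
vanish. The GP solution is $(r_1,r_2,r_3)=(0,m,1)$, that is,
\begin{equation}\label{GP}
c=\tfrac13(1+m),\qquad \lambda_1=\tfrac16(1-m)^2,\qquad \lambda_\perp=0 .
\end{equation}
On it
\begin{equation}\label{nus}
(\nu_1,\nu_2,\nu_3)=6\sqrt6\,\bigl(\tfrac12\EK-(1-m)\EK',\ \EK',\
-\tfrac12\EK-m\EK'\bigr).
\end{equation}
Write $\EK=\sum a_jm^j$, where $a_{j+1}/a_j=(2j+1)^2/(2j+2)^2$. Then
\begin{equation}\label{gap}
\nu_2-\nu_1=6\sqrt6\sum_{j\ge1}\frac{j(2j+1)}{2j+2}\,a_jm^j,\qquad
\nu_2>0>\nu_3,\qquad \frac{d\nu_2}{dm}>0 .
\end{equation}
Thus $\nu_2$ is simple and is the largest eigenvalue for $0<m<1$. Near any compact
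interior arc of \eqref{GP}, and for small $\eps$ and $\theta$, the 2-field is
therefore smooth and can be written
\begin{equation}\label{ode}
\frac{dp}{dm}=\mathcal X(p,m;\eps,\theta).
\end{equation}
We now extend \eqref{ode} to both edges.

\subsection{The harmonic edge}

Take $u=u^h$ and $e=-\tau^2$ in \eqref{edge}, so that $\tau/m$ is smooth and
positive. By (a) and (b), the functions $L$, $M/\tau^2$ and $J/\tau^2$ are smooth in
$(c,u,\tau^2,\eps,\theta)$. Dividing the last equation by $2\tau$ turns \eqref{edge}
into an eigenvalue problem for $(dc,du,d\tau)$ whose matrix is smooth up to
$\tau=0$.

At $\tau=0$, the $c$ and $\tau$ directions are eigenvectors, with eigenvalues $L_c$
and $-J_e$. These are equal by (c); call their value $\nu_0$. By \eqref{nus}, $\nu_0$
is separated from the rest of the spectrum, so there is a smooth two-dimensional
invariant subspace. The restriction of the matrix to it is $\nu_0I$ at $\tau=0$, and
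hence equals $\nu_0I+\tau\mathcal C$ with $\mathcal C$ smooth.

For KdV, $\nu_2-\nu_1$ vanishes to exactly first order in $m$, by \eqref{gap}. So
$\mathcal C$ has distinct real eigenvalues at the end point of \eqref{GP}, and also
nearby. Its larger eigenvalue and the corresponding eigenvector are smooth. For KdV
that eigenvector is tangent to \eqref{GP}, so it has $dm\ne0$. Thus $\nu$ and
$\mathcal X$ are smooth up to $m=0$, where $V=c-L/L_c=c_g$.

\subsection{The soliton edge}

Take $u=u^s$ and $e=\tau^2$, so that $\tau/(1-m)$ is smooth and positive. By (a)
and (b),
\[
L=L^0+L^1\log\tau,\qquad M=M^0+M^1\tau^2\log\tau,\qquad J=J^0+J^1\tau^2\log\tau,
\]
with coefficients smooth in $(c,u,\tau^2,\eps,\theta)$. Put $\tilde\nu=\tau\nu$ and
multiply the first two equations of \eqref{edge} by $\tau$. The right side of the
third is $-2\tilde\nu\,d\tau$. We obtain an eigenvalue problem for $\tilde\nu$ whose
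matrix is a smooth function of
\begin{equation}\label{args}
(c,\ u,\ \tau,\ \tau\log\tau,\ \eps,\ \theta).
\end{equation}
On \eqref{GP}, $(1-m)(\nu_1,\nu_2,\nu_3)\to3\sqrt6\,(0,1,-1)$ as $m\to1$. So the
largest eigenvalue of this matrix is positive and simple at the end point, and its
eigenvector has $dm\neq0$. Consequently $\tilde\nu$, $\mathcal X$ and
$V=c-\tau L/\tilde\nu$ are smooth functions of \eqref{args}. Along a solution of
\eqref{ode},
\begin{equation}\label{mono}
\tau^2\frac{d\nu}{d\tau}=-\tilde\nu+O(\tau\log\tau)<0\quad\text{for small }\tau .
\end{equation}

\subsection{Completion of the proof}

We have shown that $\mathcal X$ and its derivatives in $(p,\eps,\theta)$ are
continuous near \eqref{GP} on the closed interval $0\le m\le1$. Solve \eqref{ode}
backward from $p(1)=(s_+,0)$, which is the soliton of speed $s_+$ on $u_+$. For
$(s_+,\eps,\theta)$ near $(\frac23,0,0)$, the solution reaches $m=0$ and depends
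smoothly on these parameters, uniformly in $m$.

Along it $d\nu/dm>0$. This follows from \eqref{mono} near $m=1$, and from
\eqref{gap} and continuity elsewhere. By \eqref{gnl}, $V$ is strictly increasing, so
the solution is a DSW. Its scaled jump is a smooth function of $(s_+,\eps,\theta)$
that equals $\frac32s_+$ at $\eps=\theta=0$. The implicit function theorem gives a
smooth $s_+(\eps,\theta)$ for which the scaled jump is $1$.

Conversely, scale any weak DSW so that its soliton has speed $\frac23$. It solves
\eqref{ode} near $m=1$, so it coincides with the solution just constructed. Its
unscaled jump is a $C^1$ function of the scaling parameter with derivative $1$ at
zero, and so determines that parameter. This proves (i).

The solution $p(m)$ is Lipschitz in $\theta$, uniformly in $m$. At fixed $m$, the
functions $V$, $c$, $\ubar$ and $\log L$ have bounded derivatives in $(p,\theta)$. For
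the last two, this holds because $L$ is comparable to $1+|\log(1-m)|$, while $R$ and
its derivatives are bounded by a multiple of that quantity. Comparing $\theta=0$ with
$\theta=\eps^\ell$ proves (ii).

Finally, $L^1=-2/\kappa$ at $\tau=0$ by \eqref{sol}. Along the DSW, therefore,
$L=L_*-(2/\kappa)\log\tau+O(\tau\log\tau)$ for a constant $L_*$. The equations
$\tau\,dL=\tilde\nu\,dc$ and $c-V=\tau L/\tilde\nu$ give
\[
s_+-c\sim\frac{2\tau}{\kappa\,\tilde\nu(0)},\qquad
c-V\sim\frac{\tau L}{\tilde\nu(0)},
\]
with relative error $O(\tau\log\tau)$. Eliminating $\tau$ and using $\ubar=u^s+M/L$
yields (iii). The scaled constant $C$ is smooth in $\eps$. For \eqref{GP} it is
$\frac{16}3$, since $s_+-c=\frac13(1-m)$ and $\pi\kappa/k=2\EK=\log\frac{16}{1-m}+o(1)$.
\qed

\subsection{The envelope}

The crest and trough values of $U$ are $\mathcal U(s\xi_\pm;p)$, where
$\mathcal U(q;p)$ is the smooth function $U|_{w'=0}$ and
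\begin{equation}\label{roots}
\xi_\pm=2\cos\frac{\pi\mp2\vartheta}3,\qquad z=\sin^2\vartheta .
\end{equation}
The third order Stokes expansion of the crest at fixed $p$, written in powers of
$\xi_+-1$, gives $q_u^i\,\partial_q^i\mathcal U(q_u;p)$ for $0\le i\le3$ at the center.
These are smooth functions of $(u,c)$, so they continue to the saddle as before.
Hermite interpolation at $q=\pm s$ by a polynomial of degree seven then recovers
$\mathcal U$ with error $O(\eps^8)$. Evaluating this polynomial on the second order DSW
gives the amplitude with the relative accuracy of \eqref{est} for $n=2$.

\section{Uniform description of dispersive shock waves: Examples}\label{sec:ex}

\subsection{Perturbed KdV equations and sharpness}

For KdV with $H=u^2/2$ we have $\gamma=1/(6k)$, $b_1=-1/(3k^2)$ \cite{CEHS} and
$\eta_2=1$. The first component of \eqref{rho1} is $-5/(24k^6)$, and
$k_h^2=\kappa^2=s$. For the wavelength this gives
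$X_1=Y_1=\frac5{36}X_0=\frac5{36}Y_0$, so the last two terms of \eqref{R2} vanish. Indeed
\eqref{W1} is the exact KdV action.

To see that the exponent $3n$ cannot be improved, consider
\begin{equation}\label{pert}
u_t+uu_x+\bigl(\mathcal L'(u_x)\bigr)_{xx}=0,\qquad
\mathcal L(y)=\tfrac12y^2+\theta y^{2n+2},\quad\theta\ne0 .
\end{equation}
For $n=2$ the new term is quintic, so even the HNLS coefficients are those of KdV.
Traveling waves satisfy $u'\mathcal L'(u')-\mathcal L(u')=P$, where $P$ is the KdV
cubic. The equation is variational, with
\[
W=\oint\mathcal L'(u')\,du=\oint\sqrt{2P}\,\bigl[1+\theta(2P)^n+O(\theta^2P^{2n})\bigr]\,du .
\]
Hence its universal system of order $n$ is the KdV--Whitham system. Scaling to unit
jump replaces $\theta$ by $\theta\eps^{3n}$, and by Section~\ref{sec:dsw} the DSW of
unit jump is smooth in $\theta$. Let $\delta$ denote $d/d\theta$ at $\theta=0$ and
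fixed $V$. It suffices to show that $\delta k$ and $\delta\ubar$ do not both vanish
identically.

Suppose they do. Since $d(kc)=V\,dk$ and $d(c\ubar+\lambda)=V\,d\ubar$, both
$k\,\delta c$ and $\ubar\,\delta c+\delta\lambda$ are constant. As $dV/dm$ is bounded
below, $\delta m$ and $\delta c$ are bounded, and the limit $k\to0$ gives $\delta c=0$.
Next, $\lambda-\frac12\ubar^2+c\ubar$ is $m^2$ times a smooth function, so the limit
$m\to0$ gives $\delta\lambda=0$. Thus $p$ and $u^h$ do not vary, and
\[
\partial_\theta L+L_e\,\delta e=0,\qquad \partial_\theta M+M_e\,\delta e=0 .
\]
Near the harmonic edge, $\partial_\theta W$ is $|e|^{n+1}$ times a smooth positive
function. By \eqref{action}, $\partial_\theta M=O(e^{n+1})$, whereas $\partial_\theta L$
is of exact order $e^n$. Also $M_e\ne0$ there, because $\mu=-1/k^2$. The second equation
gives $\delta e=O(e^{n+1})$, which contradicts the first.

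\subsection{Conduit equation}

The conduit equation
\[
u_t+\bigl(u^2-u^2(u_t/u)_x\bigr)_x=0
\]
has the further conservation law $H=1/u+u_x^2/u^2$, $G=(\log u)_{xt}-2\log u$, and the
dispersion relation $\omega_0=2uk/(1+\sigma)$, where $\sigma=uk^2$ \cite{MH}. With
$w=\log u$, traveling waves satisfy $cw''=\lambda\mathrm e^{-2w}+c\,\mathrm e^{-w}-1$.
So (H1) and (H2) hold for every $u_+>0$.

Averaging over a linear wave gives $\overline G=g(\ubar)+2|A|^2/u^2$ and
\[
\eta_2=\frac{2(1+\sigma)}{u^3},\qquad f_2=\frac{2(1-3\sigma)}{1+\sigma},\qquad
c_E=\frac{2+f_2}{u^2\eta_2}=\frac{2u(1-\sigma)}{(1+\sigma)^2}=c_g ,
\]
which is (H3). The conjugate states satisfy $u^h+u^s=c$ and $u^hu^s=-\lambda$, and
\[
D=\frac{u^h}{u^s}-\frac{u^s}{u^h}-2\log\frac{u^h}{u^s}.
\]
At either state $\sigma=2u/c-1$. The NLS coefficient of \cite{MH} is
\[
\gamma=\frac{3+5\sigma+8\sigma^2}{3u^2k(1+\sigma)(3+\sigma)},
\]
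and \eqref{Gamma} gives
\[
\Gamma=\frac{5-11\sigma+8\sigma^2}{12u^2\sigma^2},\qquad \mu=-\frac{1-3\sigma}{u\sigma}.
\]
With these values, \eqref{R2} describes the entire conduit DSW with relative error
$O(\eps^4)$.

\subsection{Serre equations}

Let $h$ be the depth and $\mathsf u$ the depth averaged velocity, and put
$v=\mathsf u-(h^3\mathsf u_x)_x/(3h)$. The Serre equations have the form \eqref{laws} with
\begin{gather*}
U=(h,v),\qquad
F=\bigl(h\mathsf u,\ v\mathsf u+h-\tfrac12\mathsf u^2-\tfrac12h^2\mathsf u_x^2\bigr),\\
H=h\mathsf u,\qquad
G=h\mathsf u^2+\tfrac12h^2+\tfrac13h^2(\partial_t+\mathsf u\partial_x)^2h .
\end{gather*}
Thus $f=(hv,\frac12v^2+h)$, $\eta=hv$ and $\omega_0=vk+k\sqrt{h/(1+k^2h^2/3)}$, and (H1)
holds. Write
\begin{equation}\label{QRS}
\lambda=(j,\ \mathsf R-\tfrac12c^2),\qquad E=\mathsf S+cj .
\end{equation}
Substituting $\mathsf u=c+j/h$, we find
\[
j^2\Bigl(\frac{h''}{3h}-\frac{h'^2}{6h^2}\Bigr)=\mathsf R-h-\frac{j^2}{2h^2},\qquad
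\frac{j^2h'^2}{6h}=\mathsf Rh-\mathsf S+\frac{j^2}{2h}-\frac{h^2}2 ,
\]
which gives (H2). Let $W=\int_0^L j^2h'^2/(3h)\,dx$, written as an integral over $h$ by
the second relation. Differentiation gives
\begin{equation}\label{dW}
dW=-L\,d\mathsf S+\Bigl(\int_0^Lh\,dx\Bigr)d\mathsf R+\Bigl(\int_0^L(v-c)\,dx\Bigr)dj ,
\end{equation}
where we used $\int_0^L(v-\mathsf u)\,dx=W/j$. By \eqref{QRS} and $H=j+ch$, this is
\eqref{action}. The Serre equations are therefore variational, and
Theorem~\ref{thm:main} holds with $\ell=3n$.

\subsection{Water waves}

Consider irrotational gravity waves in $0<y<h(x,t)$, with unit gravity, velocity
potential $\phi$ and pressure $\mathsf p$. With $v=\partial_x[\phi(x,h,t)]$, the Euler
equations imply \eqref{laws} for
\begin{gather*}
U=(h,v),\qquad
F=\Bigl(H,\ \bigl[\tfrac12|\nabla\phi|^2+h-\phi_yh_t\bigr]_{y=h}\Bigr),\\
H=\int_0^h\phi_x\,dy,\qquad G=\int_0^h(\phi_x^2+\mathsf p)\,dy .
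\end{gather*}
The functions $f,\eta,g$ are those of the Serre equations, and
$\omega_0=vk+kc_p$ with $c_p^2=\tanh(kh)/k$. So (H1) holds, and (H2) is verified in
Appendix~\ref{app:ww}. In \eqref{QRS}, $j$, $\mathsf R$ and $\mathsf S$ are now the mass
flux, total head and flow force of \cite{BL}.

Let $\Psi$ be the stream function in the frame of the wave, equal to $0$ on the bottom
and to $j$ on the surface. A periodic wave makes
\[
W=\int_0^L\!\!\int_0^h\bigl(\tfrac12|\nabla\Psi|^2+\mathsf R-y\bigr)\,dy\,dx-\mathsf SL
\]
stationary with respect to $\Psi$, $h$ and $L$. Indeed, these three conditions are
Laplace's equation, Bernoulli's condition and the definition of the flow force. Only the
explicit dependence on $j,\mathsf R,\mathsf S$ then contributes to $dW$, which gives
\eqref{dW}. So the problem is variational.

The conjugate depths $h_1>h_2$ are the positive roots of $h+j^2/(2h^2)=\mathsf R$, and
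\[
D=\frac{(h_1-h_2)^3}{2(h_1+h_2)},\qquad
\frac{\tanh k_hh_1}{k_h}=\frac{j^2}{h_1^2},\qquad
\frac{\tan\kappa h_2}{\kappa}=\frac{j^2}{h_2^2}.
\]
With these values, \eqref{W1} gives the undular bore of the Euler--Whitham system with
relative error $O(\eps^3)$. If $|A|^2$ is normalized as the wave energy density, the
classical Stokes coefficients are \cite[Ch.~16]{W}
\[
\eta_2=\frac1{c_p},\qquad f_2=\Bigl(\frac1{c_p},\frac k{\sinh2kh}\Bigr),\qquad
\omega_2=c_pk^3\,\frac{9T^4-10T^2+9}{8T^4},
\]
where $T=\tanh kh$. Inserted in \eqref{rho1}, \eqref{R2} and \eqref{Wn}, they give the
bore with relative error $O(\eps^6)$, from its trailing ripples to its leading solitary
wave.

\section{Conclusion and Discussion}\label{sec:end}

For weak DSWs we have answered the question raised in \cite{CEHS}. The coefficients
that govern the harmonic edge determine the whole modulation to high order, through an
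explicit system with uniform error bounds. Neither integrability nor a formula for the
nonlinear periodic waves is needed. One consequence for modeling is that a variational
model with the correct $f$, $\eta$ and linear dispersion relation reproduces the
modulation of a variational system with relative error $O(\eps^3)$, whatever its
remaining nonlinear dispersive terms.

Several questions remain. We have not estimated the constants in \eqref{est} or made
numerical comparisons, so the useful range of $\eps$ is not known. Sharpness is proved
only in the variational case. The universal systems can be written down for finite
jumps, but we prove nothing about them there, and in particular nothing about DSW
implosion. Finally, we have not addressed the convergence of solutions of the dispersive
equation to the modulated wavetrain.

\appendix

\section{Derivation of the cubic normal form}\label{app:nf}

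We prove Lemma~\ref{lem:nf}. The relation $g'=\eta'f'$ makes $\eta''f'$ symmetric. So
$\eta''(0)r$ is a left null vector of $f'(0)$, and $f'(0)$ is invertible on the
$u_\perp$ subspace. By (H1),
\[
f_1=\tfrac12u_1^2+O_3,\quad \eta=\tfrac12u_1^2+O_3,\quad g=\tfrac13u_1^3+O_4,\quad
K=u_1-c+O_2 .
\]
Shift and scale $w$ so that $w_0=u_1+O_2$. Let $\tilde u(w,c,\lambda_\perp)=wr+O_2$
solve $w_0(u,c)=w$ and $f_\perp(u)-cu_\perp=\lambda_\perp$. The equilibria are then the
zeros of
\[
\chi=\lambda_1-f_1(\tilde u)+c\tilde u_1=\lambda_1+cw-\tfrac12w^2+O_3 .
\]
Since $\partial\chi/\partial\lambda_1=1$, a smooth function that vanishes on the
equilibria is a smooth multiple of $\chi$. Hence at $w'=0$
\[
\mathcal N=\beta_0\chi,\quad U=\tilde u+\beta_1\chi,\quad H=\eta(\tilde u)+\beta_2\chi,
\quad E=\Pi:=g(\tilde u)-c\eta(\tilde u)+\beta_3\chi ,
\]
with smooth $\beta_i$. The condition $\mathcal N_w=-K$ gives $\beta_0(0)=1$.

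By reversibility we may replace $U,H,E$ by their even parts in $w'$, which are smooth
functions of $w'^2$. As $E$ is a first integral,
\begin{equation}\label{fi}
E_w+2\mathcal N\,\partial E/\partial(w'^2)=0 ,
\end{equation}
so $\Pi_w=0$ on the equilibria. Also
$\partial_w[g(\tilde u)-c\eta(\tilde u)]=-\eta_{u_1}\chi_w$, and $\chi_w\neq0$ on a dense
set of equilibria. Thus $\beta_3=\eta_{u_1}$ on the equilibria, so $\beta_3=w+O_2$ and
\[
\Pi=\lambda_1w+\tfrac12cw^2-\tfrac16w^3+O_4 .
\]
Now \eqref{fi} gives $\partial E/\partial(w'^2)=-\frac12$ at the origin. On each orbit,
therefore, $w'^2=2(\Pi-E)(1+O_1)$. We have $U=wr+O_2$ and
$H-\beta_2(0)\mathcal N=\frac12w^2+O_3$, and $\mathcal N=w''$ integrates to zero over a
period.

A smooth family of functions of one variable, one member of which has a zero of order
exactly three, can be reduced locally to a cubic polynomial by a smooth,
parameter-dependent change of variable \cite[Theorem~7.5.13]{Ho}. This reduction and
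the divisions in Section~\ref{sec:unif} rest on the division theorem, which loses only
finitely many derivatives \cite{La}. So $\Pi=E_0+\frac16(3s^2q-q^3)$. Comparing terms of
weight at most three gives $q=w-c+O_2$ and the stated $s^2$ and $E_0$. Writing
$dx=dw/w'$ and $P=\Pi-E$ gives the formula for $R$. Finally, \eqref{fi} shows that at an
equilibrium $K=-\mathcal N_w$ is a smooth positive multiple of $-\Pi_{qq}=q_u$.

\section{The period integrals}\label{app:int}

By \eqref{roots}, $\xi_+-\xi_-=2\sqrt3\sin\frac{2\vartheta}3$ and
$\frac12(\xi_+^2-\xi_-^2)=\sqrt3\sin\frac{4\vartheta}3$. For $y=\sin^2\vartheta$,
\[
\frac{d}{dy}\sin a\vartheta=\frac a{2\sqrt y}\,
{}_2F_1\bigl(\tfrac{1-a}2,\tfrac{1+a}2;\tfrac12;y\bigr).
\]
Take $y=\frac14(\xi-1)^2(\xi+2)$ as the variable of integration and integrate the series
term by term. This gives
\[
\int_{\xi_-}^{\xi_+}\frac{(1,\ \xi)\,d\xi}{\sqrt{z-y}}
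=\frac{2\pi}{\sqrt3}\,\bigl(\Phi_0^++\Phi_0^-,\ \Phi_0^+-\Phi_0^-\bigr).
\]
By \eqref{P}, $j$ integrations in $z$ show that $\oint(1,\xi)P^{j-1/2}dq$ is a numerical
multiple of $s^{-1/2}D^j(\Phi_j^++\Phi_j^-,\ \Phi_j^+-\Phi_j^-)$.

Now let $I=\oint\varrho\,P^{j-1/2}dq$, with $\varrho$ smooth and $s>0$. For $z<1$,
substitute $2\xi=\xi_++\xi_-+(\xi_+-\xi_-)\cos\varphi$. This writes $I$ as
$(\xi_+-\xi_-)^{2j}$ times a smooth even function of $\vartheta$, so $I/z^j$ is smooth on
$[0,1)$.

Near $z=1$, only a neighborhood of the saddle gives a singular contribution. In a Morse
coordinate $\varsigma$ this is
$\int_{\sqrt e}^\infty\hat\varrho\,(\varsigma^2-e)^{j-1/2}d\varsigma$, with
$\hat\varrho$ smooth and compactly supported. Expand $\hat\varrho$ in $\varsigma$. Odd
powers give smooth terms, the power $\varsigma^{2i}$ gives a smooth term plus a multiple
of $e^{i+j}\log e$, and the Taylor remainder gives a term with as many derivatives as we
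wish. Thus $I=I^0+(1-z)^jI^1\log(1-z)$ with $I^0$ and $I^1$ smooth. Both arguments
preserve smooth dependence on parameters.

\section{Center manifold reduction for water waves}\label{app:ww}

Such reductions are classical; see \cite{GW,KKL}. We use Mielke's theorem \cite{Mi} in
the following form. Let $\mathcal A$ be a closed, densely defined operator on a Hilbert
space $X$. Suppose that its spectrum near the imaginary axis consists of finitely many
imaginary eigenvalues of finite multiplicity, and that
$\|(\mathcal A-i\omega)^{-1}\|=O(1/|\omega|)$ for large real $\omega$. Let $\mathcal F$
be smooth from $\operatorname{dom}\mathcal A\times\mathbb R$ to $X$, with
$\mathcal F(0,0)=0$ and $\partial_1\mathcal F(0,0)=0$. Then for small $\mu$, the small
bounded solutions of $Z'=\mathcal AZ+\mathcal F(Z,\mu)$ lie on a locally invariant graph
over the center subspace. The graph is smooth, also in $\mu$, and it inherits
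reversibility.

Scale lengths so that $|j|=1$; then $\mathsf R$ is close to $\frac32$. Let
$Y=\psi+y(\varphi,\psi)$ be the height as a function of the steady potential $\varphi$ and
the stream function $\psi\in(0,1)$. It is harmonic and vanishes at $\psi=0$. With
$\dot y=y_\varphi$, Bernoulli's condition at $\psi=1$ reads
\[
y_\psi=y+\mathsf n,\qquad
\mathsf n(y,\dot y,\mathsf R)=\Bigl[\frac1{2(\mathsf R-1-y)}-\dot y^2\Bigr]^{1/2}-1-y .
\]
At $\mathsf R=\frac32$, $\mathsf n$ vanishes to second order. As in \cite{GW}, we make this
condition linear by a change of variable,
\[
\tilde y=y+\psi\int_\psi^1\mathsf n(y,\dot y,\mathsf R)\,d\psi' ,
\]
which is a local diffeomorphism of $(y,\dot y)\in H^2\times H^1$. For
$Z=(\tilde y,\dot y)$, Laplace's equation takes the required form in $H^1\times L^2$, with
$\mathcal AZ=(\dot y,-\tilde y_{\psi\psi})$ and the conditions
$\tilde y(0)=\dot y(0)=0$, $\tilde y_\psi(1)=\tilde y(1)$. It is reversible under
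$\dot y\to-\dot y$.

With these boundary conditions, $-\partial_\psi^2$ is self-adjoint and nonnegative, with
compact resolvent and kernel spanned by $\psi$. So $\mathcal A$ has a Jordan block of size
two at zero, the rest of its spectrum is real and bounded away from zero, and the
resolvent bound follows from the spectral theorem.

The center manifold is therefore two-dimensional. On the surface $dx=Y_\psi\,d\varphi$,
and $h$ and $h_x$ serve as coordinates on the manifold. This gives a reversible equation
$h''=\mathcal N(h,h';p)$. The quantities $v-c=\pm1/Y_\psi|_{\psi=1}$ and $H=j+ch$ are smooth
on the manifold, as is the conserved flow force
\[
\mathsf S=\int_0^1\bigl(\mathsf R-Y+\tfrac12|\nabla Y|^{-2}\bigr)Y_\psi\,d\psi .
\]
The equilibria are the uniform streams. Solutions of the linearized reduced equation
solve the linearized water wave problem, so $\mathcal N_h=-K$. This proves (H2).

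\end{document}
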